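\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Evolution equations of Caputo type: a short proof]{A short proof of well-posedness for generalised fractional evolution equations of Caputo type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A08, 26A33, 47D06, 60H30}
\keywords{Caputo type operator, Feller process, Dynkin's formula, stochastic representation, Mittag-Leffler function}

\begin{abstract}
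Hern\'andez-Hern\'andez, Kolokoltsov and Toniazzi proved well-posedness and a stochastic representation for evolution equations driven by a Caputo type operator in time and a Feller generator in space. We give a shorter proof, under weaker assumptions. Dynkin's formula shows that the stochastic representation provides a bounded left inverse of the operator in the equation, and a time average shows that this operator has dense range. The exponential test function that bounds the left inverse also yields the Mittag-Leffler series and the solution of the non-linear equation.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the linear problem
\begin{equation}\label{linear}
\begin{aligned}
(-D^{(\nu)}_{a+*}+A)u(t,x)&=-g(t,x), &&(t,x)\in(a,b]\times\R^d,\\
u(a,x)&=\phi(x), &&x\in\R^d,
\end{aligned}
\end{equation}
and its non-linear counterpart
\begin{equation}\label{nonlinear}
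\begin{aligned}
(-D^{(\nu)}_{a+*}+A)u(t,x)&=-F(t,x,u(t,x)), &&(t,x)\in(a,b]\times\R^d,\\
u(a,x)&=\phi(x), &&x\in\R^d.
\end{aligned}
\end{equation}
Here $D^{(\nu)}_{a+*}$ is the Caputo type operator with kernel $\nu(t,r)$ from \cite{K15}, acting on $t$. The operator $A$ is a Feller generator acting on $x$, and $\phi\in\Dom(A)$.

For the classical Caputo derivative, Baeumer and Meerschaert \cite{BM} solved the homogeneous problem by a random time change. Kernels that do not depend on $t$ correspond to subordinators, and are treated by Chen \cite{Chen} and Kolokoltsov \cite{K17}. Kernels that depend on $t$ cover derivatives of variable order, and for them the convolution structure is lost. In this generality, ordinary equations are studied in \cite{K15,HK}, and problem \eqref{linear} was solved by Hern\'andez-Hern\'andez, Kolokoltsov and Toniazzi. Their main result \cite[Theorem 4.20]{HKT} says that \eqref{linear} is well-posed for two notions of solution, and that for both
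\begin{equation}\label{SR}
u(t,x)=\E\Big[\phi\big(Y^x_{\tau(t)}\big)+\int_0^{\tau(t)}g(X^t_s,Y^x_s)\,ds\Big].
\end{equation}
In this formula $X^t$ is the process with downward jump kernel $\nu$ started at $t$, $\tau(t)$ is its exit time from $(a,b]$, and $Y^x$ is an independent process generated by $A$.

The proof in \cite{HKT} identifies the formula \eqref{SR} with the potential operator of a space-time semigroup. It first matches the laws of the free, absorbed and killed time processes, by approximating their three generators with bounded ones, and it quotes the finiteness of $\E[\tau(t)]$ from \cite{K15}. It then builds product semigroups with invariant cores, splits the product process into independent coordinates, and compares three exit times and two potential operators. Finally it applies a theorem of Dynkin on potential operators. The later papers \cite{To,DTZ,HJT} also work with space-time semigroups. The closest to our setting is \cite{DTZ}, which takes the facts on the time processes from \cite{HKT}.

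We reprove the theorem (Theorem \ref{main}) without making this identification. After subtracting $\phi$, write the equation as $Lu=-g$, and let $Rg$ be the integral term in \eqref{SR}. There are three steps.
\begin{enumerate}
\item Dynkin's formula for an exponential shows that $R$ is bounded (Theorem \ref{barrier}).
\item Dynkin's formula and the product rule give $RLw=-w$ when $w$ is a product of a function of $t$ and a function of $x$ (Lemma \ref{left}).
\item By step (2), the time averages of the orbit of such a product tend to zero. Hence $L$ has dense range (Lemma \ref{dense}).
\end{enumerate}
Existence, uniqueness and \eqref{SR} then follow from a single passage to the limit. Only one time process appears, and it is never compared with another process or semigroup. Apart from textbook facts, we quote only the two generation results that are needed to state the theorem. We also weaken the lower bound on $\nu$, and we drop the assumption of \cite{HKT} that $\Dom(A)$ contains the smooth functions.

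Step (1) also gives the series representation for bounded $A$ and the solution of \eqref{nonlinear}. In \cite{HKT} these rest on a stochastic comparison with a stable subordinator and on estimates for products of Beta functions. Here they follow from the contraction principle.

The individual tools are classical. Theorem \ref{barrier} is a version, for $t$-dependent kernels, of the exponential bound on the potential measure of a subordinator; see \cite[Section 2]{K17}. Representing solutions through Dynkin's formula is standard; for Caputo type operators see \cite{K15,HK}. Lemma \ref{dense} combines the usual differentiation of a tensor product of semigroups \cite[A-I]{Na}, which also appears in \cite{HKT}, with the averaging argument of the mean ergodic theorem. Exponentially weighted norms are due to Bielecki \cite{Bi}, and Ascione \cite{As} uses them for $t$-independent kernels. The subtraction of $\phi$ and the limit argument for generalised solutions follow \cite{HKT}. Our contribution is the shorter route through these tools.

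Section \ref{s2} fixes the setting and Section \ref{s3} contains step (1). Section \ref{s4} completes the proof of the main theorem and then derives the series representation. Section \ref{s5} treats the non-linear problem.

\section{Preliminaries}\label{s2}

\subsection{Notation}
Fix $a<b$ and put $Q=[a,b]\times\R^d$. We write $B(E)$, $C(E)$ and $C_\infty(E)$ for the real functions on $E$ that are, respectively, bounded and Borel, bounded and continuous, and continuous and vanishing at infinity. All carry the supremum norm $\|\cdot\|$. Set
\[
C_a=\{f\in C([a,b]):f(a)=0\},\qquad \cC=\{w\in C_\infty(Q):w(a,\cdot)=0\}.
\]
Functions in $C_a$ are extended by zero to the left of $a$. We write $(f\otimes h)(t,x)=f(t)h(x)$. A function of $t$ alone or of $x$ alone is also regarded as a function on $Q$.

\subsection{Feller processes}
If $\{S_s\}_{s\ge0}$ is a strongly continuous contraction semigroup with generator $A$, then $\Dom(A)$ is dense and invariant, and $\frac{d}{ds}S_sh=AS_sh=S_sAh$ for $h\in\Dom(A)$. As in \cite{HKT}, Feller processes have infinite lifetime. We take them with c\`adl\`ag paths and the usual augmented filtration. For a Feller process $Z$ with generator $\mathcal A$, a function $f\in\Dom(\mathcal A)$ and a bounded stopping time $\sigma$, Dynkin's formula reads
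\[
\E[f(Z_\sigma)]=f(Z_0)+\E\int_0^\sigma \mathcal Af(Z_s)\,ds .
\]
See \cite[Chapters 1, 2 and 4]{EK} for these facts. Throughout, $A$ is the generator of a Feller process $Y$ on $\R^d$, with semigroup $\{S_s\}$ on $C_\infty(\R^d)$.

\subsection{Generalised fractional operators of Caputo type}
The kernel $\nu:\R\times(0,\infty)\to[0,\infty)$ always satisfies the standing assumption of \cite{HKT}.
\begin{quote}
\textbf{(H0)} $\nu$ is continuous, it is continuously differentiable in $t$, and
\[
\sup_t\int_0^\infty(1\wedge r)\big(\nu+|\partial_t\nu|\big)(t,r)\,dr<\infty,\qquad
\lim_{\delta\to0}\sup_t\int_0^\delta r\,\nu(t,r)\,dr=0.
\]
\end{quote}
For a bounded Lipschitz function $f$ on $(-\infty,b]$ put
\[
Df(t)=\int_0^\infty\big(f(t)-f(t-r)\big)\nu(t,r)\,dr .
\]
By (H0), the map $t\mapsto\nu(t,\cdot)$ is bounded and continuous in $L^1((1\wedge r)\,dr)$. Hence $Df$ is bounded and continuous.

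\begin{definition}
For $f\in C^1([a,b])$, the \emph{Caputo type operator} $D^{(\nu)}_{a+*}f$ is $D$ applied to the extension of $f$ by the constant $f(a)$. The \emph{Riemann--Liouville (RL) type operator} $D^{(\nu)}_{a+}f$ is given on $(a,b]$ by the same integral for the extension by zero. Both equal $Df$ when $f(a)=0$.
\end{definition}

The next two facts define the objects that occur in the theorem; compare \cite[Definition 2.4]{HKT}.
\begin{itemize}
\item[(G1)] There is a Feller process $X$ on $(-\infty,b]$ whose generator is defined and equal to $-Df$ on every $C^1$ function $f$ with $f,f',Df\in C_\infty((-\infty,b])$ \cite[Theorem 5.1.1]{K11}.
\item[(G2)] The closure $G$ of $-D$ on $C^1([a,b])\cap C_a$ generates a strongly continuous contraction semigroup $\{T_s\}$ on $C_a$.
\end{itemize}
For (G2), \cite[Theorem 4.1]{K15} says that the closure of $-D^{(\nu)}_{a+*}$ on $C^1([a,b])$ generates a Feller semigroup on $C([a,b])$. This generator takes values in $C_a$ and annihilates constants. So the semigroup preserves $C_a$, and subtracting constants shows that $C^1([a,b])\cap C_a$ is a core for the restriction.

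We take $X$ and $Y$ independent, started at $t\in[a,b]$ and $x\in\R^d$, and we usually omit the starting points. Let $\tau=\inf\{s\ge0:X_s\le a\}$. For $\lambda\ge1$ define
\[
e_\lambda(t)=e^{\lambda(t-a)},\qquad \psi(\lambda)=\min_{t\in[a,b]}\int_0^\infty(1-e^{-\lambda r})\,\nu(t,r)\,dr .
\]
The further assumptions that we use are:
\begin{quote}
\textbf{(H1)} $\psi(1)>0$, that is, no $\nu(t,\cdot)$ with $t\in[a,b]$ vanishes identically.

\textbf{(H1$'$)} $\psi(\lambda)\to\infty$ as $\lambda\to\infty$.

\textbf{(H2)} For $s>0$ and $(t,x)\in Q$, the laws of $X^t_s$ and $Y^x_s$ are absolutely continuous with respect to Lebesgue measure.
\end{quote}
Since $\psi(1)\le\psi(\lambda)\le\lambda\psi(1)$, condition (H1$'$) implies (H1). Assumption (H1a) of \cite{HKT}, that $\nu(t,r)\ge\delta>0$ for all $t$ and all $r<\epsilon$, implies (H1). Their assumption (H1b), that $\nu(t,r)\ge Cr^{-1-\beta}$ with $C>0$ and $\beta\in(0,1)$, gives $\psi(\lambda)\ge C'\lambda^\beta$ with $C'>0$, and so implies (H1$'$).

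\section{Generalised RL integral operator}\label{s3}

\begin{definition}
The \emph{generalised RL integral} of a non-negative Borel function $f$ on $[a,b]$ is
\[
If(t)=\E\int_0^{\tau}f(X_s)\,ds,\qquad t\in[a,b].
\]
\end{definition}

By a \emph{test function} we mean a Lipschitz function on $(-\infty,b]$ that vanishes on $(-\infty,a]$. An example is $\chi_n(t)=\min\{1,n(t-a)^+\}$.

\begin{lemma}\label{dynkin}
For every test function $f$ and every $s\ge0$,
\begin{equation}\label{D}
\E[f(X_s);\,s<\tau]=f(t)-\int_0^s\E[Df(X_r);\,r<\tau]\,dr .
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is $C^1$, then (G1) applies to it. In that case \eqref{D} is Dynkin's formula at time $s\wedge\tau$, because $f(X_\tau)=0$ when $\tau<\infty$. In general, put $f_n(t)=n\int_{t-1/n}^tf(y)\,dy$. These $C^1$ test functions converge uniformly to $f$ and have a common Lipschitz constant. By (H0) and dominated convergence, $Df_n\to Df$ boundedly and pointwise, so \eqref{D} passes to the limit.
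\end{proof}

\begin{theorem}\label{barrier}
Assume \textup{(H0)} and \textup{(H1)}. Then $Ie_\lambda\le e_\lambda/\psi(\lambda)$ for all $\lambda\ge1$. In particular,
\[
\E[\tau(t)]\le M:=e^{b-a}/\psi(1),\qquad t\in[a,b].
\]
\end{theorem}

\begin{proof}
The test function $f=\chi_ne_\lambda$ satisfies $0\le f(t-r)\le e^{-\lambda r}f(t)$, since $\chi_n$ is non-decreasing. Hence $Df\ge\psi(\lambda)f$ on $[a,b]$, and \eqref{D} gives
\[
\psi(\lambda)\int_0^s\E[(\chi_ne_\lambda)(X_r);\,r<\tau]\,dr\le e_\lambda(t).
\]
Let $s,n\to\infty$ and use monotone convergence. Finally, $\E[\tau]=I\one\le Ie_1\le M$.
\end{proof}

\section{Generalised fractional evolution equation: Linear case}\label{s4}

Assume (H0) and (H1). For $g\in B(Q)$ define
\[
Rg(t,x)=\E\int_0^\tau g(X_s,Y_s)\,ds .
\]
Theorem \ref{barrier} gives $\|Rg\|\le M\|g\|$.

Let $\cL$ be the linear span of the products $f\otimes h$ with $f\in\Dom(G)$ and $h\in\Dom(A)$. On $\cL$ put $L=G+A$, where $G$ acts on $t$ and $A$ on $x$. Thus
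\[
L(f\otimes h)=Gf\otimes h+f\otimes Ah .
\]
The space $\cL$ is dense in $\cC$. Indeed, each $w\in\cC$ is the uniform limit of its piecewise linear interpolants in $t$. These are finite sums of products $f\otimes h$ with $f\in C_a$ and $h\in C_\infty(\R^d)$, and both domains are dense.

\subsection{Linear evolution equation: RL case}
We begin with
\begin{equation}\label{RL}
(-D^{(\nu)}_{a+}+A)u=-g\quad\text{on }(a,b]\times\R^d,\qquad u(a,\cdot)=0 .
\end{equation}
The two notions of solution are those of \cite[Definitions 4.8 and 4.9]{HKT}.

\begin{definition}\label{defRL}
(i) Let $g\in\cC$. A function $u\in\cC$ is a \emph{solution in the domain of the generator} to \eqref{RL} if $(u,-g)$ lies in the closure of the graph of $L$. This means that $w_n\to u$ and $Lw_n\to-g$ uniformly for some $w_n\in\cL$.

(ii) Let $g\in B(Q)$. A function $u\in B(Q)$ is a \emph{generalised solution} to \eqref{RL} if it is the pointwise limit of solutions in the sense of (i) whose data $g_n\in\cC$ are uniformly bounded and converge to $g$ almost everywhere.
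\end{definition}

\begin{lemma}\label{left}
$RLw=-w$ for every $w\in\cL$.
\end{lemma}

\begin{proof}
By linearity we may take $w=f\otimes h$. Since $R$ is bounded and $C^1([a,b])\cap C_a$ is a core for $G$, we may take $f$ in this core. Then $f$ is a test function and $Gf=-Df$. Put
\[
p(s)=\E[f(X_s);\,s<\tau],\qquad q(s)=\E[h(Y_s)]=S_sh(x).
\]
By \eqref{D}, $p$ is Lipschitz and $p'(s)=\E[Gf(X_s);\,s<\tau]$ for almost every $s$. Also $q'(s)=\E[Ah(Y_s)]$. The product rule and independence give
\[
(pq)'(s)=\E[Lw(X_s,Y_s);\,s<\tau]\quad\text{for almost every }s.
\]
Now integrate over $(0,\infty)$. We have $p(0)q(0)=w(t,x)$, and $p(s)q(s)\to0$ as $s\to\infty$ because $\tau$ is almost surely finite. The result is $-w=RLw$.
\end{proof}

\begin{lemma}\label{dense}
The range $L\cL$ is dense in $\cC$.
\end{lemma}

\begin{proof}
Let $V$ be the closure of $L\cL$. As $\cL$ is dense, it suffices to show that $f\otimes h\in V$ for $f\in\Dom(G)$ and $h\in\Dom(A)$. Put $w_s=T_sf\otimes S_sh\in\cL$. By the product rule, $s\mapsto w_s$ is continuously differentiable in $\cC$ and $w_s'=Lw_s$. Therefore $w_0-w_s=-\int_0^sLw_r\,dr\in V$, and averaging in $s$ gives
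\[
w_0-\frac1N\int_0^Nw_s\,ds\in V .
\]
On the other hand, $w_s=-Rw_s'$ by Lemma \ref{left}, so
\begin{equation}\label{average}
\int_0^Nw_s\,ds=R(w_0-w_N).
\end{equation}
The right-hand side has norm at most $2M\|f\|\|h\|$. Letting $N\to\infty$, we obtain $f\otimes h=w_0\in V$.
\end{proof}

\begin{theorem}\label{thmRL}
Assume \textup{(H0)} and \textup{(H1)}.
\begin{enumerate}
\item[(i)] If $g\in\cC$, then $Rg$ belongs to $\cC$ and is the unique solution in the domain of the generator to \eqref{RL}.
\item[(ii)] If $g\in B(Q)$ and \textup{(H2)} holds, then $Rg$ belongs to $B(Q)$ and is the unique generalised solution to \eqref{RL}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{dense} there are $w_n\in\cL$ with $Lw_n\to-g$. For every such sequence, Lemma \ref{left} gives $w_n=-RLw_n\to Rg$ uniformly. This proves both existence and uniqueness.

(ii) Sequences $g_n$ as in Definition \ref{defRL}(ii) exist: extend $g$ by zero, mollify, and multiply by $\chi_n(t)$ and by cut-off functions in $x$. For fixed $(t,x)$, the map $g\mapsto Rg(t,x)$ is integration against a measure of mass at most $M$. By (H2) and independence, this measure is absolutely continuous. Dominated convergence gives $Rg_n\to Rg$ pointwise for every such sequence, and the claim follows from (i).
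\end{proof}

\begin{remark}
The closure of $L$ is the generator of the semigroup $\Phi_s=T_sS_s$, which explains the name in Definition \ref{defRL}(i). We do not use this fact from \cite[Theorem 4.1]{HKT}, but it follows quickly from the above. Each factor of $\Phi_s$ is a contraction acting on one variable, so $\Phi_s$ extends from $\cL$ to a strongly continuous contraction semigroup on $\cC$. Its generator $L'$ is a closed extension of $L$. By linearity and density, \eqref{average} becomes $\int_0^N\Phi_sw\,ds=R(w-\Phi_Nw)$ for all $w\in\cC$. If $L'w=0$, then $\Phi_sw=w$ for all $s$, and so $w=0$. Thus $L'$ is an injective extension of the closure of $L$, which is surjective by Theorem \ref{thmRL}. The two operators therefore coincide.
\end{remark}

\subsection{Linear evolution equation: Caputo case}

\subsubsection{Well-posedness and stochastic representation}
The Caputo type operator annihilates functions that are constant in $t$. This motivates the following definition, which is \cite[Definitions 4.18 and 4.19]{HKT}.

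\begin{definition}
Let $\phi\in\Dom(A)$. A function $u$ is a \emph{solution in the domain of the generator}, or a \emph{generalised solution}, to \eqref{linear} if $u-\phi$ is a solution of the same kind to \eqref{RL} with $g+A\phi$ in place of $g$.
\end{definition}

\begin{theorem}\label{main}
Assume \textup{(H0)} and \textup{(H1)}. Let $A$ be a Feller generator on $C_\infty(\R^d)$ and let $\phi\in\Dom(A)$.
\begin{enumerate}
\item[(i)] If $g\in C_\infty(Q)$ and $g(a,\cdot)=-A\phi$, then \eqref{linear} has a unique solution $u\in C_\infty(Q)$ in the domain of the generator.
\item[(ii)] If $g\in B(Q)$ and \textup{(H2)} holds, then \eqref{linear} has a unique generalised solution $u\in B(Q)$.
\end{enumerate}
In both cases $u$ is given by \eqref{SR}, and $\|u\|\le\|\phi\|+M\|g\|$.
\end{theorem}

\begin{proof}
The function $g+A\phi$ lies in $\cC$ in case (i) and in $B(Q)$ in case (ii). By Theorem \ref{thmRL}, the unique solution is
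\begin{equation}\label{uR}
u=\phi+R(g+A\phi).
\end{equation}
Since $\tau$ is independent of $Y$,
\[
\phi(x)+R(A\phi)(t,x)=\E\Big[\phi(x)+\int_0^\tau S_sA\phi(x)\,ds\Big]=\E[S_\tau\phi(x)]=\E[\phi(Y_\tau)].
\]
So \eqref{uR} is \eqref{SR}, and the bound follows.
\end{proof}

\begin{remark}
The only property of $X$ used for Theorem \ref{thmRL}(i) is \eqref{D}. The absorbed process generated by $-D^{(\nu)}_{a+*}$ also satisfies \eqref{D}, with the same proof. By uniqueness it defines the same operator $R$ on $\cC$. It then defines the same operator on $B(Q)$, because both are given by finite measures on $(a,b]\times\R^d$. Hence \eqref{SR} holds with either process.
\end{remark}

\subsubsection{Series representation}
From now on we assume (H1$'$). We let $I$ act on the $t$-variable of functions on $Q$, so that $I$ is the operator $R$ for the generator $A=0$. The norms $\|v\|_\lambda=\|v/e_\lambda\|$ are equivalent to the supremum norm. Since $Re_\lambda=Ie_\lambda$, Theorem \ref{barrier} gives
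\begin{equation}\label{weighted}
\|Rv\|_\lambda\le\|v\|_\lambda/\psi(\lambda),\qquad \|Iv\|_\lambda\le\|v\|_\lambda/\psi(\lambda).
\end{equation}

\begin{lemma}\label{cont}
For $g\in B(Q)$ we have $R(\chi_ng)\to Rg$ uniformly. Moreover, $R$ maps $C_\infty(Q)$ into $\cC$ and $C(Q)$ into itself.
\end{lemma}

\begin{proof}
Let $c=a+1/n$, and repeat the proof of Theorem \ref{barrier} with $f(t)=\chi_m(t)e_n(t\wedge c)$. This test function is non-decreasing and at most $e$. It satisfies $Df\ge0$ everywhere and $Df\ge\psi(n)f$ on $[a,c\wedge b]$. Letting $s,m\to\infty$ gives $I\one_{(a,c]}\le e/\psi(n)$. Hence
\[
\|Rg-R(\chi_ng)\|\le e\|g\|/\psi(n)\to0 .
\]
If $g\in C_\infty(Q)$, then $\chi_ng\in\cC$, and so $Rg\in\cC$ by Theorem \ref{thmRL}(i). Applying this with $A=0$ and $g=\one\otimes h$, $h\neq0$, shows that $I\one=R\one$ is continuous.

Now let $g\in C(Q)$. The functions $\|g\|\pm g$ are increasing limits of non-negative functions in $C_\infty(Q)$. Hence $\|g\|R\one\pm Rg$ are both lower semicontinuous, and $Rg$ is continuous.
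\end{proof}

The next result corresponds to \cite[Theorems 4.24 and 4.27]{HKT}. We consider only continuous $g$, since for bounded $A$ the law of $Y^x_s$ has an atom at $x$ and (H2) fails.

\begin{theorem}\label{series}
Assume \textup{(H0)} and \textup{(H1$'$)}. Let $\phi\in\Dom(A)$ and $g\in C_\infty(Q)$, and let $u$ be given by \eqref{SR}.
\begin{enumerate}
\item[(i)] If $A$ is bounded, then, with uniform convergence on $Q$,
\begin{equation}\label{ML}
u=\sum_{n=0}^\infty(IA)^n\phi+\sum_{n=0}^\infty(IA)^nIg .
\end{equation}
\item[(ii)] In general, let $u_m$ be the sum \eqref{ML} with $A$ replaced by its Yosida approximation $A_m=mA(m-A)^{-1}$. Then $\|u_m(t,\cdot)-u(t,\cdot)\|\to0$ as $m\to\infty$, for each $t\in[a,b]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The space $\cL$ is the same for $A$ and for the zero generator. Lemma \ref{left} for the zero generator gives $w=-IGw=-ILw+IAw$ for $w\in\cL$. For $v\in\cC$, choose $w_n\in\cL$ with $Lw_n\to-v$. Then $w_n\to Rv$, so
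\[
Rv=Iv+IARv .
\]
By Lemma \ref{cont}, applied to $R$ and to $I$, this identity extends to $v\in C_\infty(Q)$, and $IA$ maps $C_\infty(Q)$ into itself. By \eqref{weighted}, $IA$ has norm at most $\|A\|/\psi(\lambda)$ with respect to $\|\cdot\|_\lambda$. This is less than $1$ for large $\lambda$, so $Rv=\sum_n(IA)^nIv$. Taking $v=g+A\phi$ in \eqref{uR} gives \eqref{ML}.

(ii) Each $A_m$ is a bounded Feller generator, and $e^{sA_m}h\to S_sh$ for all $s\ge0$ and $h\in C_\infty(\R^d)$ \cite[Chapter 1, Proposition 2.7]{EK}. By (i), \eqref{SR} and independence,
\[
\|u_m(t,\cdot)-u(t,\cdot)\|\le\E\Big[\|(e^{\tau A_m}-S_\tau)\phi\|+\int_0^\tau\|(e^{sA_m}-S_s)g(X_s,\cdot)\|\,ds\Big].
\]
The quantity in brackets is at most $2\|\phi\|+2\tau\|g\|$, and dominated convergence concludes the proof.
\end{proof}

\section{Generalised fractional evolution equation: Non-linear case}\label{s5}

\begin{definition}
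A function $u\in B(Q)$ is a \emph{generalised solution} to \eqref{nonlinear} if it is a generalised solution to \eqref{linear} with $g(t,x)=F(t,x,u(t,x))$.
\end{definition}

\begin{theorem}\label{thmNL}
Assume \textup{(H0)}, \textup{(H1$'$)} and \textup{(H2)}, and let $\phi\in\Dom(A)$. Suppose that $F\in B(Q\times\R)$ satisfies $|F(t,x,y)-F(t,x,z)|\le K|y-z|$ for some constant $K$. Then \eqref{nonlinear} has a unique generalised solution $u\in B(Q)$. If $F$ is continuous, then $u\in C(Q)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(ii) and \eqref{uR}, the generalised solutions are the fixed points of the map
\[
\Psi:B(Q)\to B(Q),\qquad \Psi u=\phi+R\big(A\phi+F(\cdot,\cdot,u)\big).
\]
By \eqref{weighted}, $\|\Psi u-\Psi v\|_\lambda\le K\psi(\lambda)^{-1}\|u-v\|_\lambda$. So $\Psi$ is a contraction once $\psi(\lambda)>K$. If $F$ is continuous, then $\Psi$ preserves the closed subspace $C(Q)$ by Lemma \ref{cont}, and the fixed point lies in it.
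\end{proof}

\begin{remark}
In \cite[Theorem 5.3]{HKT} the solution is stated to be continuous without a continuity assumption on $F$ in $(t,x)$. The proof above gives this whenever $R$ maps $B(Q)$ into $C(Q)$, but we do not claim it in general. This point has no bearing on Theorem \ref{main}.
\end{remark}

\end{document}
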